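\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\hf}{\tfrac12}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Dirichlet $L$-functions of fixed order]
{The First and Second Moments of Dirichlet $L$-functions of Any Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

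\section{Introduction}

A basic question about a family of $L$-functions is how large its central
values are on average. Mean values are the usual route to nonvanishing
theorems, and they test the general conjectures of \cite{CFKRS}. The model
case is the family of quadratic Dirichlet characters, whose first two moments
were found by Jutila \cite{Ju}.

For characters of a fixed order $r\ge3$ the expected answer is easy to state.
Averaged over conductors up to $X$, the value $L(\hf,\chi)$ should tend to a
positive constant, and $|L(\hf,\chi)|^2$ should grow like a multiple of
$\log X$. The problem is harder than the quadratic one because the root
number is now a Gauss sum of order $r$, which varies irregularly with $\chi$.

Earlier work rests on two tools. The first is reciprocity, which turns a sum
over the family into a Hecke $L$-function of $K=\Q(e^{2\pi i/r})$. The second
is the theory of metaplectic Eisenstein series, which controls averages of
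Gauss sums over $K$. When the base field contains enough roots of unity,
these tools lead to first moments \cite{FHL} and, with the large sieve, to
second moments \cite{DFDS}, \cite{DIPP}.

Much less is known over $\Q$. Baier and Young \cite{BY} computed the first
moment for $r=3$. The orders $3$, $4$ and $6$ are treated in \cite{GZ1},
\cite{Ho1} and \cite{Ho2}, in part conditionally. These are exactly the
orders for which $K$ is a quadratic field. In general the Gauss sum of a
Dirichlet character differs from the metaplectic one by a product of spin
symbols (see remark \ref{rem: spin}), so the second tool does not apply
directly. As far as we know, the literature contains no asymptotic formula
for the first moment for any other order $r\ge3$, even under the generalized
Riemann hypothesis. For the second moment, the closest results we know of are
the sharp conditional bounds of \cite{GZ2}, \cite{GZ3} for $r=3,4$, and the
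asymptotic formula of \cite{GR} for cubic characters over function fields.

In this paper we obtain both moments for every $r\ge3$. Let $\cF$ consist of
the primitive characters $\chi$, of conductor $q(\chi)$ prime to $r$, such
that $\chi^r$ is principal and $\chi,\dots,\chi^{r-1}$ are primitive. This is
the usual family for $r=3,4,6$. When $r$ is prime it contains every primitive
character of order $r$ with conductor prime to $r$. We show that
$$
\sum_{\chi\in\cF,\ q(\chi)\le X}L(\hf,\chi)
=c_1X+O\big(X(\log X)^{-1+\ve}\big)
$$
and
$$
\sum_{\chi\in\cF,\ q(\chi)\le X}|L(\hf,\chi)|^2
=c_2X\log X+O\big(X(\log X)^{\frac12+\ve}\big),
$$
with explicit positive constants $c_1$ and $c_2$. The savings are only
logarithmic. For the first moment with $r=3,4,6$, the papers cited above
save a power of $X$.

The proofs use the Riemann hypothesis for Hecke characters of $K$ of finite
order. Proofs of this were made public in 2026. We quote it from \cite{Liu},
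which builds on work of OpenAI and describes the history. We use it as a
black box and have not checked those recent preprints. A reader who prefers
may regard it as a hypothesis in all that follows.

The main point in the first moment is to do without automorphic information
about Gauss sums. We show that a Dirichlet polynomial can be averaged over
$\cF$ when its length is as large as $X(\log X)^{-A}$. This requires moment
bounds for the Hecke $L$-functions which lose only a power of $\log X$. The
dual sum in the approximate functional equation then has only
$(\log X)^{O(1)}$ terms. For so short a sum, the twisted multiplicativity of
Gauss sums is enough. Nearly every conductor has a prime factor of moderate
size, and splitting it off produces a bilinear form with cancellation.

Several ideas here are borrowed. Shortening an approximate functional
equation by a power of $\log X$, and controlling the difference by shifted
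moments, is the method of Soundararajan and Young \cite{SY}. Our upper bounds
for moments follow Soundararajan \cite{So}, with a truncated exponential as
in \cite{RS}. The passage to Hecke $L$-functions is as in \cite{BY}. Bilinear
forms in Gauss sums go back to Heath-Brown and Patterson \cite{HBP}, and we
split off a prime by Ramar\'e's identity, as in \cite{MR}.

The paper is arranged as follows. Section \ref{sec: notation} defines the
family and records the analytic results that we quote. Character sums over
the family are estimated individually in section \ref{sec: I} and on average
in section \ref{sec: II}, using some lemmas on moments from section
\ref{sec: prep}. Gauss sums are treated in section \ref{sec: gauss}. The
first moment is theorem \ref{thm: first} in section \ref{sec: first}, and the
second moment is theorem \ref{thm: second} in section \ref{sec: second}.

\section{Notation}\label{sec: notation}

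Fix $r\ge3$, let $K=\Q(e^{2\pi i/r})$, and write $\vph=\vph(r)=[K:\Q]$. The
parameter $X$ is large, and
$$
\ell=\log X,\qquad \ell_2=\log\log X,\qquad \sigma_0=\hf+\ell^{-1}.
$$
The letter $C$ denotes a constant depending only on $r$, which may change
from line to line. Implied constants may depend on $r$ and on $\ve>0$. The
number of distinct prime factors of $n$ is $\omega(n)$.

Let $\cP$ be the set of primes $p\equiv1\pmod r$. For $p\in\cP$ let $\cF_p$
be the set of the $\vph$ characters modulo $p$ of exact order $r$. For other
primes let $\cF_p$ be empty. The family $\cF$ consists of the products
$\prod_{p\mid q}\chi_p$ with $q$ squarefree and $\chi_p\in\cF_p$. We include
the trivial character, with $q=1$. All sums over $\chi$ run through $\cF$,
and we put
$$
\cF(X)=\{\chi\in\cF: X/2<q(\chi)\le X\},\qquad
s_p(a)=\sum_{\chi\in\cF_p}\chi(a).
$$
Note that $\chi(m)\ol\chi(n)=\chi(mn^{r-1})$ for $\chi\in\cF$.

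For an integer $a\ge1$, let $\lambda_a$ be the primitive Hecke character of
$K$ given on primes $\fp\nmid ra$ by the power residue symbol $(a/\fp)_r$.
Its class field is $K(a^{1/r})$. It is at most tamely ramified away from $r$,
and its conductor exponents above $r$ are bounded. So its conductor has norm
$O(a^\vph)$. A prime $p\in\cP$ splits completely in $K$, and
$\fp\mapsto(\cdot/\fp)_r$ is a bijection from the primes above $p$ to
$\cF_p$. No other prime $p\nmid r$ has a factor of degree one. Hence
\begin{equation}\label{eq: sp}
s_p(a)=\sum_{N\fp=p}\lambda_a(\fp)\qquad(p\nmid ra).
\end{equation}

Let $\cE$ be the group of positive rational numbers which are $r$-th powers
in $K$. Thus $\lambda_a$ is trivial exactly when $a\in\cE$. Write
$m=m_0m_1$ and $n=n_0n_1$, with $m_0n_0\mid r^\infty$ and $(m_1n_1,r)=1$.
Since $K$ is unramified away from $r$,
\begin{equation}\label{eq: E}
m/n\in\cE\iff m_0/n_0\in\cE\ \text{ and }\ m_1/n_1\in\Q^{\times r}.
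\end{equation}

\begin{lem}\label{lem: E}
The series $\sum_{m\in\cE}m^{-2/5}$, over positive integers, converges. If
$d_k$ is the $k$-fold divisor function and $0<\delta\le\hf$, then
$$
\sum_{m/n\in\cE}\frac{d_k(m)d_k(n)}{(mn)^{1/2+\delta}}\ll_k\delta^{-k^2}.
$$
\end{lem}
\begin{proof}
By \eqref{eq: E}, each series is a bounded contribution from the primes
dividing $r$ times an Euler product over $p\nmid r$. Since $r\ge3$, the Euler
factors are $1+O(p^{-6/5})$ in the first case and
$1+k^2p^{-1-2\delta}+O_k(p^{-3/2})$ in the second.
\end{proof}

Our main terms involve
$$
c_0=\operatorname*{Res}_{s=1}\prod_{p\in\cP}\Big(1+\frac{\vph}{p^s}\Big),
\qquad
g(n)=\prod_{p\mid n,\ p\in\cP}\Big(1+\frac\vph p\Big)^{-1}.
$$
We shall see in section \ref{sec: I} that $c_0$ exists and is positive. As a
cutoff we use
$$
U(y)=\frac1{2\pi i}\int_{(1)}e^{s^2}y^{-s}\,\frac{ds}s .
$$
Moving the contour shows that $U(y)\ll(1+y)^{-10}$ and
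$U(y)=1+O(y^{1/10})$ for all $y>0$.

The form of the Riemann hypothesis that we need is the following.

\begin{thm}[{\cite[Corollary 1.2]{Liu}}]\label{thm: GRH}
Let $\lambda$ be a Hecke character of finite order of $\Q$ or of $K$. Then
every zero of $L(s,\lambda)$ with $0<\Re s<1$ has $\Re s=\hf$.
\end{thm}

It enters through three known consequences. The first two may be found in
\cite[\S5.7]{IK}. If the conductor of $\lambda$ has norm $Q$, then
\begin{equation}\label{eq: Lindelof}
L(\sigma+it,\lambda)\ll\big(Q(2+|t|)\big)^\ve
\qquad(\sigma\ge\hf,\ |\sigma+it-1|\ge\tfrac14).
\end{equation}
If $\psi$ is a nonprincipal Dirichlet character modulo $q$, then
\begin{equation}\label{eq: primes}
\sum_{p\le y}\psi(p)\log p\ll y^{1/2}\log^2(qy).
\end{equation}
The third is Chandee's version of an inequality from \cite{So}. For
$1\le n\le x$ put
$$
w_x(n)=n^{-1/\log x}\,\frac{\log(x/n)}{\log x}\in[0,1].
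$$

\begin{lem}[{\cite[Theorem 2.1]{Ch}}]\label{lem: Chandee}
Let $\lambda$ be as in theorem \ref{thm: GRH}, primitive and nontrivial, and
write $\log L(s,\lambda)=\sum_nb(n)n^{-s}$. If $Q$ and $|t|$ are at most
$X^C$, and $e^2\le x\le X$, then
$$
\log|L(\hf+it,\lambda)|\le
\Re\sum_{n\le x}\frac{b(n)w_x(n)}{n^{1/2+it}}+O\Big(\frac{\ell}{\log x}\Big).
$$
\end{lem}

Here $b$ is supported on prime powers and $|b(n)|\le\vph$. So squares of
primes contribute $O(\ell_2)$ to the sum, and higher powers contribute $O(1)$.

\section{Character sums over the family I}\label{sec: I}

For an integer $a\ge1$ and a Dirichlet character $\psi$ modulo $f$, define
$$
S(x;a,\psi)=\sum_{q(\chi)\le x}\chi(a)\psi(q(\chi)).
$$
When $f=1$ we omit $\psi$ and set
$$
\Delta(x;a)=S(x;a)-\mathbf 1_{a\in\cE}\,c_0\,g(a)\,x .
$$

\begin{thm}\label{thm: pointwise}
Let $1\le x\le X$ and $a,f\le X^{2r}$. Then
\begin{equation}\label{eq: Delta integral}
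\Delta(x;a)\ll x^{1/2}C^{\omega(a)}\ell^C
\int_{-X}^X|L(\sigma_0+it,\lambda_a)|\frac{dt}{1+|t|}+X^\ve,
\end{equation}
and in particular
\begin{equation}\label{eq: Delta pointwise}
\Delta(x;a)\ll x^{1/2}X^\ve .
\end{equation}
If the Hecke character $\lambda_a\cdot(\psi\circ N_{K/\Q})$ is nonprincipal,
then
\begin{equation}\label{eq: twisted}
S(x;a,\psi)\ll x^{1/2}X^\ve .
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda$ be the primitive character inducing
$\lambda_a\cdot(\psi\circ N_{K/\Q})$. Its conductor has norm at most $X^C$.
For $\Re s>1$ put
$$
D(s)=\sum_\chi\frac{\chi(a)\psi(q(\chi))}{q(\chi)^s}
=\prod_p\Big(1+\frac{\psi(p)s_p(a)}{p^s}\Big)=L(s,\lambda)E(s).
$$
Each Euler factor of $E$ is a polynomial in $p^{-s}$ with constant term $1$,
bounded degree and bounded coefficients. By \eqref{eq: sp}, its linear term
vanishes when $p\nmid raf$. Therefore $E$ is holomorphic for $\Re s>\hf$, and
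$$
E(s)\ll C^{\omega(af)}\zeta(2\sigma_0)^C\ll C^{\omega(af)}\ell^C
\qquad(\Re s\ge\sigma_0).
$$

If $\lambda$ is nontrivial, $D$ has no pole in this half-plane. If $f=1$ and
$a\in\cE$, then $D(s)=\prod_{p\in\cP,\,p\nmid a}(1+\vph p^{-s})$ and
$L(s,\lambda)=\zeta_K(s)$. In this case the only pole is a simple one at
$s=1$, with residue $c_0g(a)$. It is positive, because all the factors of the
absolutely convergent product $E(1)$ are positive.

The $q$-th coefficient of $D$ is at most $\vph^{\omega(q)}$ in absolute
value, so Perron's formula gives
$$
S(x;a,\psi)=\frac1{2\pi i}\int_{1+1/\ell-iX}^{1+1/\ell+iX}
D(s)x^s\frac{ds}s+O(X^\ve).
$$
Move the contour to $\Re s=\sigma_0$. By \eqref{eq: Lindelof} the horizontal
segments contribute $O(X^\ve)$. Since $x^{\sigma_0}\ll x^{1/2}$, we obtain
\eqref{eq: Delta integral}. Applying \eqref{eq: Lindelof} on the vertical
segment gives \eqref{eq: Delta pointwise} and \eqref{eq: twisted}.
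\end{proof}

\begin{rem}
The case $a=1$, $x=X$ shows that $\cF$ has $c_0X+O(X^{1/2+\ve})$ members of
conductor at most $X$.
\end{rem}

\section{Preparation for the mean value estimates}\label{sec: prep}

The factor $X^\ve$ in \eqref{eq: Delta pointwise} is too large for our
purposes. In this section we collect the tools which will replace it, on
average, by a power of $\ell$. The first is a crude form of the argument of
\cite{So}.

\begin{lem}\label{lem: crude}
Fix $B\ge16$. Let $\Omega$ be a set with at most $BN$ elements, and let
$R:\Omega\to[-\infty,\infty)$. Suppose that for each $x\in[\ell,X]$ there is
a function $T_x:\Omega\to\C$ such that
$$
|T_x|\le Bx^{1/2},\qquad R\le|T_x|+\frac{B\ell}{\log x},
$$
and such that, for all integers $k\ge1$ with $x^k\le X^{1/B}$,
$$
\sum_\Omega|T_x|^{2k}\le BN(Bk\ell_2)^k .
$$
Then $\sum_\Omega e^{2R}\ll_B N\ell^{B'}$, where $B'$ depends only on $B$.
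\end{lem}

\begin{proof}
Taking $x=\ell$ shows that $R<2B\ell/\ell_2$ for large $X$. Put
$B_1=2e^{12B^2}$ and suppose $B_1\ell_2\le V\le2B\ell/\ell_2$. Choose
$$
x=X^{2B/V}\in[\ell,X],\qquad k=\lfloor V/2B^2\rfloor\ge V/4B^2 .
$$
Then $x^k\le X^{1/B}$, and $R\ge V$ implies $|T_x|\ge V/2$. Hence
$$
\#\{R\ge V\}\le BN\Big(\frac{4Bk\ell_2}{V^2}\Big)^k
\le BN\Big(\frac2{B_1}\Big)^k\le BNe^{-3V}.
$$
Integrating against $2e^{2V}dV$ shows that the elements with $R>B_1\ell_2$
contribute $O_B(N)$. The others contribute at most $BN\ell^{2B_1}$.
\end{proof}

The moment hypothesis will be checked by comparison with independent random
variables. If $Z_p$ are independent, of mean zero, and $|Z_p|\le\beta_p$, then
Hoeffding's inequality gives
\begin{equation}\label{eq: Hoeffding}
\E\Big|\sum_pZ_p\Big|^{2k}\le\Big(Ck\sum_p\beta_p^2\Big)^k .
\end{equation}
For $p>r$, let $\bX_p$ be independent random variables, equal to $0$ with
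probability $1-g(p)$ and otherwise uniformly distributed on the $r$-th roots
of unity.

\begin{lem}\label{lem: model}
Let $x\ge\ell$ and $|b_p|\le2p^{-1/2}$. Put
$T(\chi)=\sum_{r<p\le x}b_p\chi(p)$ and $\mathbf T=\sum_{r<p\le x}b_p\bX_p$.
If $i,j\ge0$ and $x^{i+j}\le X^{1/8}$, then
\begin{equation}\label{eq: model}
\sum_{q(\chi)\le X}T(\chi)^i\,\ol{T(\chi)}^j
=c_0X\,\E\big(\mathbf T^i\ol{\mathbf T}^j\big)+O(X^{3/4}).
\end{equation}
Consequently, if $k\ge1$ and $x^k\le X^{1/16}$, then
\begin{equation}\label{eq: family moments}
\sum_{q(\chi)\le X}|T(\chi)|^{2k}
\ll X\Big(Ck\Big(1+\sum_p|b_p|^2\Big)\Big)^k .
\end{equation}
\end{lem}

\begin{proof}
Extend $\bX$ completely multiplicatively. If $m$ and $n$ have no prime factor
$\le r$, then \eqref{eq: E} gives
$\E(\bX_m\ol{\bX_n})=\mathbf 1_{m/n\in\cE}\,g(mn)$. Expand the left side of
\eqref{eq: model} and apply \eqref{eq: Delta pointwise} to each term. The
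total error is
$$
\ll X^{1/2+\ve}(4x^{1/2})^{i+j}\ll X^{3/4}.
$$
The second assertion follows from the first and \eqref{eq: Hoeffding}.
\end{proof}

\begin{lem}\label{lem: dual moments}
Let $x\ge\ell$, $|b_p|\le p^{-1/2}$, $M\ge X^{1/4}$ and $n\ge1$. If $k\ge1$
and $x^k\le X^{1/16}$, then
$$
\sum_{m\le M}\Big|\sum_{p\le x}b_ps_p(mn^{r-1})\Big|^{2k}\ll M(Ck\ell_2)^k .
$$
\end{lem}

\begin{proof}
The function $m\mapsto s_p(mn^{r-1})$ has period $p$ and mean zero, and is
bounded by $\vph$. A product of $2k$ such functions or their conjugates has
period at most $x^{2k}$. So its sum over $m\le M$ is $M$ times its mean, with
an error $O((\vph x)^{2k})$. After expanding the $2k$-th power, these errors
total
$$
\ll(\vph x)^{2k}(2x^{1/2})^{2k}\le x^{4k}\le M .
$$
By the Chinese remainder theorem, the means are those obtained by choosing
the residues of $m$ modulo distinct primes independently. Now apply
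\eqref{eq: Hoeffding}.
\end{proof}

\section{Character sums over the family II}\label{sec: II}

We return to the error terms $\Delta(x;a)$ and estimate them on average.

\begin{thm}\label{thm: average}
There is a constant $C_0$, depending only on $r$, such that
$$
\sum_{mn\le Z}|\Delta(x;mn^{r-1})|\ll X^{1/2}Z\,\ell^{C_0}
$$
for $1\le x\le X$ and $X^{1/2}\le Z\le X^2$.
\end{thm}

\begin{proof}
By lemma \ref{lem: E}, only $O(Z^{2/3})$ of the pairs have $m/n\in\cE$. For
these, \eqref{eq: Delta pointwise} suffices. Exchanging $m$ and $n$
conjugates $\Delta(x;mn^{r-1})$, so we may suppose that $n\le Z^{1/2}$. Fix
such an $n$, and put
$$
M=Z/n\ge X^{1/4},\qquad \Omega=\{m\le M: m/n\notin\cE\}.
$$
For $m\in\Omega$ write $L_m(s)=L(s,\lambda_{mn^{r-1}})$. This function is
entire.

Let $|t|\le2X$. By \eqref{eq: sp}, the coefficient of $p^{-s}$ in
$\log L_m(s)$ equals $s_p(mn^{r-1})$ unless $p\mid rmn$. Both are always
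bounded by $\vph$. Set
\begin{align*}
R(m)&=\log|L_m(\hf+it)|-2\vph\,\omega(mn)-C\ell_2,\\
T_x(m)&=\sum_{p\le x}\frac{w_x(p)}{p^{1/2+it}}\,s_p(mn^{r-1}),
\end{align*}
where for the moment $x$ denotes the parameter of lemma \ref{lem: crude}. For
suitable $C$, lemmas \ref{lem: Chandee} and \ref{lem: dual moments} show that
the hypotheses of that lemma hold with $N=M$, and with $B$ depending only on
$r$. Hence $\sum_\Omega e^{2R}\ll M\ell^C$. We have
$\sum_{m\le M}H^{\omega(m)}\ll_HM\ell^{H}$ for each fixed $H\ge1$. So
Cauchy's inequality gives
\begin{equation}\label{eq: half line}
\sum_{m\in\Omega}H^{\omega(mn)}|L_m(\hf+it)|\ll_H H_1^{\omega(n)}M\ell^{H_1},
\end{equation}
where $H_1$ depends only on $H$ and $r$.

Next we pass to the line $\sigma_0$. Let $s_0=\sigma_0+it$ with $|t|\le X$.
Integrate $L_m(w)(w-s_0)^{-1}(1+w-s_0)^{-2}$ around the half-plane
$\Re w\ge\hf$. Using \eqref{eq: Lindelof} to close the contour and to remove
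its tails, we find
$$
|L_m(s_0)|\ll1+\ell\int_{-X}^X|L_m(\hf+it+iu)|\frac{du}{1+u^2}.
$$
Thus \eqref{eq: half line} holds with $\sigma_0$ in place of $\hf$ for
$|t|\le X$, after increasing $H_1$. Inserting this in
\eqref{eq: Delta integral}, we obtain
$$
\sum_{m\in\Omega}|\Delta(x;mn^{r-1})|
\ll X^{1/2}\ell^C\,\frac{C^{\omega(n)}Z}n .
$$
Summing over $n$ finishes the proof.
\end{proof}

For the rest of the paper we put
$$
A=2C_0+4,\qquad Y=X\ell^{-A}.
$$

\begin{cor}\label{cor: error}
For $1\le x\le X$,
$$
\sum_{m,n\ge1}\frac{|U(mn/Y)|}{\sqrt{mn}}\,|\Delta(x;mn^{r-1})|\ll X\ell^{-2}.
$$
\end{cor}

\begin{proof}
The terms with $mn\le X^{1/2}$ contribute $O(X^{3/4+\ve})$, by
\eqref{eq: Delta pointwise}. Those with $mn>X^2$ contribute $O(1)$, by the
trivial bound $\Delta\ll X$ and the decay of $U$. In the remaining range, the
terms with $Z/2<mn\le Z$ contribute
$\ll(XZ)^{1/2}\ell^{C_0}(1+Z/Y)^{-10}$, by theorem \ref{thm: average}. The
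sum over dyadic $Z$ is $\ll(XY)^{1/2}\ell^{C_0}=X\ell^{-2}$.
\end{proof}

\section{Sums of Gauss sums}\label{sec: gauss}

For $\chi\in\cF$ of conductor $q$, define the normalized Gauss sum
$$
\tau(\chi)=q^{-1/2}\sum_{u\bmod q}\chi(u)e^{2\pi iu/q}.
$$
It has absolute value $1$. For characters of coprime conductors,
\begin{equation}\label{eq: twisted mult}
\tau(\xi\chi)=\tau(\xi)\tau(\chi)\,\xi(q(\chi))\,\chi(q(\xi)).
\end{equation}
Given $2\le P\le X^{1/2}$, let $\cG$ be the set of $\chi\in\cF$ whose
conductor has a prime factor in the interval $I=(P,X^{1/2}]$.

\begin{thm}\label{thm: gauss}
Uniformly for $x\le X$ and for nonzero integers $m$,
$$
\sum_{\chi\in\cG,\ q(\chi)\le x}\tau(\chi)\ol\chi(m)
\ll XP^{-1/2}+X^{7/8+\ve}.
$$
\end{thm}

\begin{proof}
Let $\nu(q)$ be the number of prime factors of $q$ in $I$. For squarefree $q$
with $\nu(q)\ge1$, Ramar\'e's identity reads
$$
1=\sum_{p\mid q,\ p\in I}\frac1{1+\nu(q/p)} .
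$$
Insert this, split off the component of the character at $p$, and apply
\eqref{eq: twisted mult}. Our sum becomes
\begin{equation}\label{eq: bilinear}
\sum_{p\in I}\sum_{\xi\in\cF_p}\ \sum_{q(\chi)\le x/p}
\alpha(\xi)\beta(\chi)\,\xi(q(\chi))\chi(p),
\end{equation}
where
$$
\alpha(\xi)=\tau(\xi)\ol\xi(m),\qquad
\beta(\chi)=\frac{\tau(\chi)\ol\chi(m)}{1+\nu(q(\chi))}.
$$
No coprimality condition is needed, as the terms with $p\mid q(\chi)$ vanish.
From now on we use only that $|\alpha|,|\beta|\le1$.

For $P\le W\le X^{1/2}$, let $\Sigma_W$ be the part of \eqref{eq: bilinear}
with $W<p\le2W$. Cauchy's inequality in $\chi$ gives
$$
|\Sigma_W|^2\ll\frac XW\sum_{W<p,p'\le2W}\ \sum_{\xi\in\cF_p}
\sum_{\xi'\in\cF_{p'}}
\Big|S\Big(\frac x{\max(p,p')};\,pp'^{\,r-1},\,\xi\ol{\xi'}\Big)\Big| .
$$
When $p=p'$ we use the trivial bound $S\ll X/W$.

Suppose that $p\ne p'$, and put $a=pp'^{\,r-1}$ and $\psi=\xi\ol{\xi'}$. We
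claim that $\lambda_a\cdot(\psi\circ N_{K/\Q})$ is nonprincipal. Otherwise
the class field $K(a^{1/r})$ of $\lambda_a$ would lie in
$K(e^{2\pi i/pp'})$, which is abelian over $\Q$. The real field
$\Q(a^{1/r})$ would then be normal over $\Q$. But $T^r-a$ is Eisenstein at
$p$, and it has nonreal roots because $r\ge3$. This proves the claim.

We may therefore apply \eqref{eq: twisted} to these terms, and we get
$$
|\Sigma_W|^2\ll\frac XW\Big(X+W^2(X/W)^{1/2}X^\ve\Big).
$$
Hence $\Sigma_W\ll XW^{-1/2}+X^{3/4+\ve}W^{1/4}$. Sum over $W=2^jP$.
\end{proof}

\begin{lem}\label{lem: sieve}
The number of $\chi\in\cF\setminus\cG$ with $q(\chi)\le X$ is
$O(X\ell^{-1}\log P)$.
\end{lem}

\begin{proof}
The number is $\sum_{q\le X}h(q)$, where $h$ is multiplicative and supported
on squarefree integers, $h(p)=\vph$ for $p\in\cP\setminus I$, and $h(p)=0$
otherwise. By \cite[Theorem 01]{HT}, such a function satisfies
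$$
\sum_{q\le X}h(q)\ll\frac X\ell\prod_{p\le X}\Big(1+\frac{h(p)}p\Big).
$$
By Mertens' theorem in the progression $1\bmod r$, the product is
$O(\log P)$.
\end{proof}

\begin{rem}\label{rem: spin}
Let $\pi\in K$ generate a prime ideal above $p\in\cP$, and let
$\chi=(\cdot/\pi)_r$. The Gauss sum of metaplectic theory is formed with the
additive character $u\mapsto e^{2\pi i\operatorname{Tr}(u/\pi)}$. Since
$\operatorname{Tr}(p/\pi)\equiv p/\pi\pmod\pi$, its normalized value is
$$
\tau(\chi)\prod_{1\ne\sigma\in\operatorname{Gal}(K/\Q)}
\Big(\frac{\sigma\pi}\pi\Big)_r^{-1}.
$$
The extra factors are $r$-th power analogues of the spin symbols of
\cite{FIMR}. Theorem \ref{thm: gauss} is what allows us to avoid them.
\end{rem}

\section{The first moment}\label{sec: first}

We can now assemble the preceding results.

\begin{thm}\label{thm: first}
For every $r\ge3$ and $\ve>0$,
$$
\sum_{\chi\in\cF,\ q(\chi)\le X}L(\hf,\chi)=c_1X+O\big(X(\log X)^{-1+\ve}\big),
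$$
where
$$
c_1=c_0\Big(\sum_{m\mid r^\infty,\ m\in\cE}\frac1{\sqrt m}\Big)
\prod_{p\nmid r}\Big(1+\frac{g(p)}{p^{r/2}-1}\Big)>0 .
$$
\end{thm}

By dyadic summation it is enough to show that the sum over $\cF(X)$ is
$\hf c_1X+O(X\ell^{-1+\ve})$.

\subsection{The approximate functional equation}
Let $\chi\in\cF(X)$ have conductor $q$, and write $\chi(-1)=(-1)^\kappa$ with
$\kappa\in\{0,1\}$. The functional equation is
\begin{equation}\label{eq: FE}
L(\hf-s,\chi)=i^{-\kappa}\tau(\chi)\,q^s\gamma_\kappa(s)L(\hf+s,\ol\chi),
\end{equation}
where
$$
\gamma_\kappa(s)=\pi^{-s}\,
\frac{\Gamma(\frac14+\frac{\kappa+s}2)}{\Gamma(\frac14+\frac{\kappa-s}2)} .
$$
The function $\gamma_\kappa$ is holomorphic for $\Re s>-\hf$ and grows
polynomially in vertical strips. In the integral of
$L(\hf+s,\chi)Y^se^{s^2}/s$ over $\Re s=1$, move the contour to $\Re s=-1$
and apply \eqref{eq: FE}. This gives
\begin{equation}\label{eq: AFE}
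\begin{aligned}
L(\hf,\chi)={}&\sum_{m\ge1}\frac{\chi(m)}{\sqrt m}U\Big(\frac mY\Big)\\
&+\frac{i^{-\kappa}\tau(\chi)}{2\pi i}\int_{(1)}
L(\hf+s,\ol\chi)\Big(\frac qY\Big)^s\gamma_\kappa(s)e^{s^2}\frac{ds}s .
\end{aligned}
\end{equation}

\subsection{The principal sum}
Sum the first term of \eqref{eq: AFE} over $\cF(X)$. By the terms with $n=1$
in corollary \ref{cor: error}, the result is
$$
\frac{c_0X}2\sum_{m\in\cE}\frac{g(m)}{\sqrt m}U\Big(\frac mY\Big)+O(X\ell^{-2}).
$$
Since $U(y)=1+O(y^{1/10})$, lemma \ref{lem: E} lets us replace $U$ by $1$ at
the cost of $O(XY^{-1/10})$. By \eqref{eq: E}, the main term is then
$\hf c_1X$.

\subsection{The dual sum}
Put $M=\ell^{2A+4}$ and
$$
D_s(\chi)=\sum_{m\le M}\frac{\ol\chi(m)}{m^{1/2+s}} .
$$
We have $q/Y\le\ell^A$. So replacing $L(\hf+s,\ol\chi)$ by $D_s(\chi)$ in
\eqref{eq: AFE} causes an error $O(\ell^AM^{-1/2})=O(\ell^{-2})$ for each
$\chi$. Having done this, move the contour to $\Re s=1/\ell_2$. On this line
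$(X/Y)^s\ll1$ and $1/s\ll\ell_2$. In view of the factor $e^{s^2}$, it remains
to prove that
\begin{equation}\label{eq: dual}
\sum_{\chi\in\cF(X)}\frac{1\pm\chi(-1)}2\,\tau(\chi)
\Big(\frac{q(\chi)}X\Big)^sD_s(\chi)\ll(1+|s|)X\ell^{-1+\ve}
\end{equation}
for $\Re s=1/\ell_2$ and either sign.

Define $\cG$ using $P=M\ell^4$. For the characters in $\cG$, open
$D_s(\chi)$, remove $(q(\chi)/X)^s$ by partial summation, and apply theorem
\ref{thm: gauss} to $m$ and to $-m$. Their contribution to \eqref{eq: dual}
is
$$
\ll(1+|s|)M^{1/2}\big(XP^{-1/2}+X^{7/8+\ve}\big)\ll(1+|s|)X\ell^{-2}.
$$

For the other characters we use absolute values. Fix an integer $k\ge1$. By
\eqref{eq: Delta pointwise},
$$
\sum_{q(\chi)\le X}|D_s(\chi)|^{2k}\ll_k
X\sum_{\substack{m,n\le M^k\\ m/n\in\cE}}\frac{d_k(m)d_k(n)}{\sqrt{mn}}
+X^{3/4}\ll_kX\ell_2^{k^2}.
$$
The last step is lemma \ref{lem: E} with $\delta=1/\ell_2$, since
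$(mn)^\delta\ll_k1$ in this range. By H\"older's inequality and lemma
\ref{lem: sieve}, the characters outside $\cG$ contribute
$$
\ll_k\big(X\ell^{-1}\ell_2\big)^{1-\frac1{2k}}
\big(X\ell_2^{k^2}\big)^{\frac1{2k}} .
$$
This is $O(X\ell^{-1+\ve})$ once $k>1/\ve$. So \eqref{eq: dual} holds, and
theorem \ref{thm: first} is proved. \qed

\begin{rem}
The characters in $\cF(X)$ of prime conductor lie outside $\cG$, and their
number has order $X/\log X$. So this argument cannot give an error term
smaller than $X/\log X$.
\end{rem}

\section{A similar formula for the second moment}\label{sec: second}

Corollary \ref{cor: error} also leads to the second moment. Here the Gauss
sums cancel from the functional equation, and the place of section
\ref{sec: gauss} is taken by an upper bound for a shifted moment.

\begin{thm}\label{thm: second}
For every $r\ge3$ and $\ve>0$,
$$
\sum_{\chi\in\cF,\ q(\chi)\le X}|L(\hf,\chi)|^2
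=c_2X\log X+O\big(X(\log X)^{\frac12+\ve}\big),
$$
where
$$
c_2=c_0\,\frac{\vph(r)}r
\Big(\sum_{\substack{m,n\mid r^\infty\\ m/n\in\cE}}\frac1{\sqrt{mn}}\Big)
\prod_{p\nmid r}\Big(1-\frac{1-g(p)}p+\frac{2g(p)}{p^{r/2}-1}\Big)>0 .
$$
\end{thm}

\subsection{A shifted moment}
For real $t$ put
$$
F_t(\chi)=|L(\hf+it,\chi)L(\hf+it,\ol\chi)|=|L(\hf+it,\chi)L(\hf-it,\chi)|.
$$
For $r=3,4$, bounds of the following kind are proved in \cite{GZ3}.

\begin{pro}\label{pro: shifted}
Uniformly for $|t|\le\ell$,
$$
\sum_{\chi\in\cF(X)}F_t(\chi)\ll
X\ell^{\frac12+\ve}\,|\zeta(1+\ell^{-1}+2it)|^{1/2}.
$$
\end{pro}

\begin{proof}
For $\ell\le x\le X$ put $b_p=2w_x(p)\cos(t\log p)p^{-1/2}$. Apply lemma
\ref{lem: Chandee} to both factors of $F_t(\chi)$. The squares of primes give
sums of $\chi^2(p)w_x(p^2)p^{-1\pm2it}$. In these, the primes $p\le\ell^6$
contribute $O(\log\ell_2)$. As $r\ge3$, the character $\chi^2$ is
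nonprincipal, so the larger primes contribute $O(1)$ by \eqref{eq: primes}
and partial summation. Hence
\begin{equation}\label{eq: log F}
\log F_t(\chi)\le\sum_{r<p\le x}b_p\Re\chi(p)
+O\Big(\frac\ell{\log x}+\log\ell_2\Big).
\end{equation}
By this and \eqref{eq: family moments}, lemma \ref{lem: crude} applies to
$R=\log F_t-C\ell_2$ with $N=X$. It gives
\begin{equation}\label{eq: crude F}
\sum_{\chi\in\cF(X)}F_t(\chi)^2\ll X\ell^{C_1},
\end{equation}
with $C_1$ depending only on $r$.

Now fix a small $\eta>0$, and take
$$
x=X^{1/(\eta\ell_2)},\qquad z=X^{1/\ell_2^2}.
$$
Write the sum in \eqref{eq: log F} as $P_1+P_2$, where $P_1$ contains the
primes $p\le z$ and $P_2$ the rest. Call $\chi$ good if
$|P_1|\le A_1\ell_2$ and $|P_2|\le\eta\ell_2$, where $A_1$ is a large
constant.

We have $\sum_{z<p\le x}b_p^2\ll\log\ell_2$. By \eqref{eq: family moments}
with $k=\lfloor\eta\ell_2/16\rfloor$, the number of $\chi$ with
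$|P_2|>\eta\ell_2$ is
$$
\ll X\Big(\frac{C\log\ell_2}{\eta\ell_2}\Big)^k\ll_\eta X\ell^{-C_1}.
$$
Next apply \eqref{eq: family moments} with $z$ in place of $x$ and
$k=\lfloor\ell_2\rfloor$. The number of $\chi$ with $|P_1|>A_1\ell_2$ is
$\ll X(C/A_1^2)^k$, which is $O(X\ell^{-C_1})$ for suitable $A_1$. By
Cauchy's inequality and \eqref{eq: crude F}, the characters which are not
good contribute $O_\eta(X)$.

For good $\chi$, \eqref{eq: log F} gives
$F_t(\chi)\ll_\eta\ell^{C\eta}e^{P_1}$. Let $J$ be the least even integer
exceeding $10A_1\ell_2$, and let $E_J(u)=\sum_{j\le J}u^j/j!$. As $J$ is
even, $E_J$ is positive on the real line. Taylor's theorem gives
$e^u\le2E_J(u)$ for $|u|\le J/10$. Moreover $z^J\le X^{1/8}$ for large $X$.
Put $\mathbf P=\sum_{r<p\le z}b_p\Re\bX_p$. Then \eqref{eq: model} yields
\begin{align*}
\sum_{\chi\text{ good}}e^{P_1}\le2\sum_{q(\chi)\le X}E_J(P_1)
&=2c_0X\,\E\,E_J(\mathbf P)+O(X^{3/4})\\
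&\ll X\,\E\big(e^{\mathbf P}+e^{-\mathbf P}\big).
\end{align*}
Since $r\ge3$, the variable $\Re\bX_p$ has mean zero and variance
$g(p)/2\le\hf$. Therefore
$$
\E\,e^{\pm\mathbf P}\le\prod_{r<p\le z}\Big(1+\frac{b_p^2}4+O(p^{-3/2})\Big)
\ll\exp\Big(\sum_{p\le X}\frac{1+\cos(2t\log p)}{2p}\Big).
$$
Finally,
$\sum_{p\le X}p^{-1}\cos(2t\log p)=\log|\zeta(1+\ell^{-1}+2it)|+O(1)$, so the
last expression is $\ll\ell^{1/2}|\zeta(1+\ell^{-1}+2it)|^{1/2}$. This
quantity is $\gg1$, so it absorbs the contribution of the characters which
are not good. Taking $\eta$ small in terms of $\ve$ completes the proof.
\end{proof}

\subsection{Proof of theorem \ref{thm: second}}
Again it suffices to treat $\cF(X)$, where the expected main term is
$\hf c_2X\ell$. For $\chi\in\cF(X)$ of conductor $q$ and parity $\kappa$, put
$$
G_\kappa(s)=\pi^{-s}\,
\frac{\Gamma(\frac14+\frac{\kappa+s}2)^2}{\Gamma(\frac14+\frac\kappa2)^2}.
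$$
By the functional equation, $q^sG_\kappa(s)L(\hf+s,\chi)L(\hf+s,\ol\chi)$ is
entire and even. It follows that
$$
|L(\hf,\chi)|^2=\frac2{2\pi i}\int_{(1)}
L(\hf+s,\chi)L(\hf+s,\ol\chi)\,q^sG_\kappa(s)e^{s^2}\frac{ds}s .
$$
We compare this with the same integral with $Y^s$ in place of
$q^sG_\kappa(s)$, which equals
$$
\mathcal A(\chi)=2\sum_{m,n\ge1}\frac{\chi(m)\ol\chi(n)}{\sqrt{mn}}\,
U\Big(\frac{mn}Y\Big).
$$

The function $(q^sG_\kappa(s)-Y^s)/s$ is holomorphic for $\Re s>-\hf$. On the
imaginary axis it is $O(\ell_2)$, because $G_\kappa(it)=1+O(|t|)$ and
$\log(q/Y)\ll\ell_2$. Moving the contour to that axis, we get
$$
\big||L(\hf,\chi)|^2-\mathcal A(\chi)\big|
\ll\ell_2\int_{-\infty}^\infty F_t(\chi)e^{-t^2}dt .
$$
The range $|t|>\ell$ is negligible by \eqref{eq: Lindelof}. In the remaining
range we use proposition \ref{pro: shifted} and the bound
$\zeta(1+\ell^{-1}+2it)\ll|t|^{-1}+\log(2+|t|)$. Since $|t|^{-1/2}$ is
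integrable at $0$, we conclude that
\begin{equation}\label{eq: difference}
\sum_{\chi\in\cF(X)}|L(\hf,\chi)|^2
=\sum_{\chi\in\cF(X)}\mathcal A(\chi)+O(X\ell^{\frac12+\ve}).
\end{equation}

By corollary \ref{cor: error},
$$
\sum_{\chi\in\cF(X)}\mathcal A(\chi)
=\frac{c_0X}{2\pi i}\int_{(1)}\mathcal Z(s)Y^se^{s^2}\frac{ds}s+O(X\ell^{-2}),
$$
where
$$
\mathcal Z(s)=\sum_{m/n\in\cE}\frac{g(mn)}{(mn)^{1/2+s}} .
$$
We factor $\mathcal Z$ by means of \eqref{eq: E}. With $u=p^{-1/2-s}$, its
factor at a prime $p\nmid r$ is
$$
1-g(p)+g(p)\sum_{\substack{i,j\ge0\\ i\equiv j\ (r)}}u^{i+j}
=1-g(p)+\frac{g(p)}{1-u^2}\cdot\frac{1+u^r}{1-u^r}.
$$
Hence $\mathcal Z(s)=\zeta(1+2s)H(s)$, where
$$
H(s)=\sum_{\substack{m,n\mid r^\infty\\ m/n\in\cE}}\frac1{(mn)^{1/2+s}}\
\prod_{p\mid r}(1-u^2)
\prod_{p\nmid r}\Big(1-(1-g(p))u^2+\frac{2g(p)u^r}{1-u^r}\Big).
$$
As $1-g(p)\ll1/p$ and $r\ge3$, the function $H$ is holomorphic and bounded
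for $\Re s\ge-\frac1{10}$. Also $c_0H(0)=c_2$. Move the contour to
$\Re s=-\frac1{10}$. The double pole at $s=0$ has residue
$\hf H(0)\log Y+O(1)$, and the new integral is $O(Y^{-1/10})$. Since
$\log Y=\ell+O(\ell_2)$, we obtain
$$
\sum_{\chi\in\cF(X)}\mathcal A(\chi)=\hf c_2X\ell+O(X\ell_2).
$$
Together with \eqref{eq: difference} and dyadic summation, this proves
theorem \ref{thm: second}. \qed

\end{document}
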